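\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^2}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ZZ}{\mathbf{Z}}

\begin{document}
\title[Moonshine and a recurrence for Donaldson invariants]
{Moonshine and a recurrence for the Donaldson invariants of $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malmendier and Ono showed that the Moore--Witten $u$-plane integrals of the
Mathieu moonshine series $H(\tau)$ are $12$ times the
$\mathrm{SO}(3)$-Donaldson invariants of $\CP$. We give a short proof, starting
from G\"ottsche's wall-crossing formula and the blowup formula. Both families of
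numbers satisfy one linear recurrence, and their initial values agree by the
classical evaluation of the Weierstrass $\wp$-function at a half period. The
proof uses neither harmonic Maass forms nor the earlier solution of the
Moore--Witten conjecture.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Our subject is an identity between the Donaldson invariants of $\CP$ and a
$q$-series which occurs in the elliptic genus of a $K3$ surface. We first fix
notation. For $\tau$ in the upper half-plane let $q:=e^{2\pi i\tau}$ and
$\eta:=q^{1/24}\prod_{n\ge1}(1-q^n)$, and put
\[
 \vartheta_1(v|\tau):=\sum_{n\in\Z}q^{\frac{(2n+1)^2}{8}}e^{\pi i(2n+1)(v+\frac12)},
\]
\[
 \vartheta_2:=\sum_{n\in\Z}q^{\frac{(2n+1)^2}{8}},\qquad
 \vartheta_3:=\sum_{n\in\Z}q^{\frac{n^2}{2}},\qquad
 \vartheta_4:=\sum_{n\in\Z}(-1)^nq^{\frac{n^2}{2}}.
\]
In terms of the Appell--Lerch sum (see \cite{Zwegers})
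\[
 \mu(v;\tau):=\frac{i\,e^{\pi iv}}{\vartheta_1(v|\tau)}
 \sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(n+1)}{2}}e^{2\pi inv}}{1-q^ne^{2\pi iv}},
\]
the series in question is
\begin{equation}\label{H}
\begin{split}
 H(\tau)&:=-8\left(\mu\left(\tfrac12;\tau\right)+\mu\left(\tfrac{1+\tau}2;\tau\right)
 +\mu\left(\tfrac\tau2;\tau\right)\right)\\
 &\phantom{:}=2q^{-\frac18}\left(-1+45q+231q^2+770q^3+\cdots\right).
\end{split}
\end{equation}
Eguchi and Hikami \cite{EH} studied it in connection with the $K3$ elliptic
genus. Eguchi, Ooguri and Tachikawa \cite{EOT} then observed that
$45,231,770,\dots$ are dimensions of representations of the Mathieu group
$M_{24}$.

Let $x$ and $\ell$ be the classes of a point and a line in $\CP$. We write
$\Phi_{m,2n}$ for the value on $x^m\ell^{2n}$ of the $\mathrm{SO}(3)$-Donaldson
invariant with $w_2\neq0$, with signs as in \cite{MO1,MO2}, so that
$\Phi_{0,0}=-1$. We write $\DD_{m,2n}[M]$ for the Moore--Witten \cite{MW}
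$u$-plane integrals of a $q$-series $M$; the definition is recalled in
\eqref{uplane}. We give a new proof of the following theorem of Malmendier and
Ono \cite[Theorem 1.1]{MO2}.

\begin{theorem}\label{main}
If $m,n\ge0$, then $12\,\Phi_{m,2n}=\DD_{m,2n}[H(\tau)]$.
\end{theorem}

The next result reduces this to the case $n=0$.

\begin{theorem}\label{rec}
Let $M$ be any Laurent series in $q^{1/8}$. Both $c_{m,2n}=\Phi_{m,2n}$ and
$c_{m,2n}=\DD_{m,2n}[M]$ satisfy, for all $m,n\ge0$,
\[
 c_{m,2n+2}=(2m+2n+5)\,c_{m+1,2n}-2n(2n-1)\,c_{m,2n-2}-8m\,c_{m-1,2n}.
\]
\end{theorem}

\begin{remark}
Terms with a negative index have coefficient zero. The recurrence is a form of
the heat equation. For the $u$-plane integrals it holds for formal reasons. For
the Donaldson invariants it says that, after blowing up a point, inserting the
exceptional curve twice gives zero.
\end{remark}

The proof of Theorem~\ref{main} in \cite{MO2} has two stages. It quotes the main
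theorem of \cite{MO1}, where G\"ottsche's formula \cite{G} for $\Phi_{m,2n}$ is
matched with the $u$-plane integrals of another mock modular form by means of
harmonic Maass forms. It then exchanges that form for $H(\tau)/12$, using Cohen
brackets and a Hauptmodul. Later evaluations of the $u$-plane integral
\cite{KM,KMMN} also pass through non-holomorphic modular completions. The
argument below replaces both stages and needs no completions. Apart from
classical facts about theta and elliptic functions, it quotes only the
wall-crossing and blowup formulas, on which G\"ottsche's formula itself rests.

We have not seen Theorem~\ref{rec} in the literature, but its ingredients have
precedents. G\"ottsche \cite{G} turned the blowup relations into differential
equations for the wall-crossing terms, and Losev, Nekrasov and Shatashvili
\cite{LNS} used them to find contact terms. G\"ottsche and Zagier \cite{GZ} read
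constant terms as residues in the variable $U$ below. Lemma~\ref{heat} is modeled
on the passage from the heat equation to Weierstrass's partial differential
equation for the $\sigma$-function. Heat operators were applied to Appell--Lerch
sums by Bringmann and Zwegers \cite{BZ}.

Section~\ref{series} contains two lemmas on $q$-series. In
Section~\ref{donaldson} we state the results from gauge theory and deduce
Theorems~\ref{rec} and \ref{main}.

\section{Certain $q$-series and a heat operator}\label{series}

We work over the field $\mathcal R:=\C((q^{1/8}))$. The derivation
$D_q:=q\frac{d}{dq}$ and the constant term $[\,\cdot\,]_{q^0}$ act
coefficientwise on power series over $\mathcal R$. Note that
$[D_qF]_{q^0}=0$ for every $F$. With
$E_2:=1-24\sum_{n\ge1}\sum_{d\mid n}d\,q^n$, let
\[
 h:=\vartheta_2\vartheta_3,\qquad P:=\vartheta_2^4+\vartheta_3^4,\qquad
 U:=\frac{P}{h^2},\qquad T:=\frac{P-E_2}{6h^2}.
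\]
We use Jacobi's identities $h\vartheta_4=2\eta^3$ and
$\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$, the second of which gives
$\vartheta_4^8=P^2-4h^4$. We also use the classical differential equations of
Halphen and Ramanujan:
\begin{align*}
 24\,D_q\log\vartheta_2&=E_2+\vartheta_3^4+\vartheta_4^4, &
 24\,D_q\log\vartheta_4&=E_2-P,\\
 24\,D_q\log\vartheta_3&=E_2+\vartheta_2^4-\vartheta_4^4, &
 12\,D_qE_2&=E_2^2-(P^2-3h^4).
\end{align*}
(Here $P^2-3h^4$ is the Eisenstein series $E_4$.) The two on the left give
$24\,D_q\log h=2E_2+P$ and $6\,D_qP=E_2P-P^2+6h^4$. Now put
$\delta:=8h^{-2}D_q$, and substitute $P=h^2U$ and $E_2=h^2(U-6T)$. We obtain
\begin{equation}\label{derivs}
\begin{aligned}
 \delta\log\vartheta_4&=-2T, &\qquad \delta U&=8-2U^2,\\
 \delta\log h&=U-4T, & \delta T&=1-2TU+4T^2.
\end{aligned}
\end{equation}
The formula for $\delta U$ can also be written as
\begin{equation}\label{DU}
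 \vartheta_4^8\,h^{-2}=-4\,D_qU.
\end{equation}

For $f\in\mathcal R[[z]]$ we define
\[
 \langle f\rangle:=\left[\frac{\vartheta_4^9}{h^3}\,e^{pU+S^2T}\,
 f\!\left(\frac Sh\right)\right]_{q^0}\in\C[[p,S]].
\]
The following lemma shows that this map converts the heat operator
$\mathcal L:=\partial_z^2-8D_q$ into the operator
\[
 \mathcal P:=\partial_S^2-S\,\partial_S\partial_p-2p\,\partial_p^2-5\,\partial_p+S^2+8p.
\]

\begin{lemma}\label{heat}
For every $f\in\mathcal R[[z]]$ we have
$\mathcal P\langle f\rangle=\langle h^{-2}\mathcal Lf\rangle$.
\end{lemma}

\begin{proof}
Let $K:=\vartheta_4^9h^{-3}e^{pU+S^2T}$ and $X:=Kf(S/h)$. Below, the series $f'$,
$f''$, $D_qf$ and $\mathcal Lf$ are formed first and then evaluated at $z=S/h$.
Since $8D_q=h^2\delta$, the formulas \eqref{derivs} give
\begin{align*}
 8D_q(h^{-2}X)={}&\big(2T-5U+p(8-2U^2)+S^2(1-2TU+4T^2)\big)X\\
 &+(4T-U)\frac Sh\,Kf'+\frac{8K}{h^2}\,D_qf.
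\end{align*}
Differentiating in $S$ instead, we find
\begin{align*}
 \partial_S^2X-SU\partial_SX={}&\big(2T+S^2(4T^2-2TU)\big)X\\
 &+(4T-U)\frac Sh\,Kf'+\frac{K}{h^2}\,f''.
\end{align*}
When we subtract, every term involving $T$ or $f'$ cancels. As
$\partial_pX=UX$, what remains is
\[
 \mathcal PX=8D_q(h^{-2}X)+h^{-2}K\,\mathcal Lf.
\]
Now take constant terms.
\end{proof}

\subsection{The series $g(z)$}
Throughout, $\sum_{a,b}$ denotes the sum over integers $a>b>0$ with $a$ even and
$b$ odd. Let
\begin{equation}\label{g}
 g_{a,b}:=\frac{8}{\vartheta_4}\,(-1)^{\frac{a+b-1}{2}}\,q^{\frac{a^2-b^2}{8}},
 \qquad g(z):=\sum_{a,b}g_{a,b}\,e^{-ibz}.
\end{equation}
Since $a^2-b^2\ge a+b$, the series $g(z)$ lies in $\mathcal R[[z]]$. The next
lemma is the only property of $H(\tau)$ that we need.

\begin{lemma}\label{initial}
We have $6\,g(0)+H(\tau)=-4hU/\vartheta_4$.
\end{lemma}

\begin{proof}
Shifting the index in the definition of $\vartheta_1$ gives
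$\vartheta_1(\frac\tau2|\tau)=-iq^{-1/8}\vartheta_4$. Writing $r=2n+1$ in the
definition of $\mu$, we therefore have
\[
 \vartheta_4\,\mu\left(\tfrac\tau2;\tau\right)
 =\sum_{r\text{ odd}}\frac{(-1)^{\frac{r+1}{2}}q^{\frac{r(r+2)}{8}}}{1-q^{r/2}}
 =2\sum_{\substack{r,b>0\\ r,b\text{ odd}}}(-1)^{\frac{r+1}{2}}q^{\frac{r(r+2b)}{8}},
\]
because the middle summand is unchanged by $r\mapsto-r$. Putting $a=b+r$ shows
that $g(0)=4\mu(\frac\tau2;\tau)$.

The rest is a special value of the decomposition of the $K3$ elliptic genus in
\cite{EH}, and we include the argument. Under $v\mapsto v+\tau$, the sum in the
definition of $\mu$ is multiplied by $-q^{-1}e^{-2\pi iv}$ (shift $n$), and the
factor in front of it by $-qe^{2\pi iv}$. Both are invariant under
$v\mapsto v+1$. Thus $\mu(v;\tau)$ is elliptic for the lattice $\Z+\Z\tau$, with
poles only at lattice points. Since $\vartheta_1'(0|\tau)=-2\pi\eta^3$, its
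leading term at $v=0$ is $1/(4\pi^2\eta^3v^2)$, and the residue at its only pole
must vanish. Hence $\mu(v;\tau)-\wp(v)/(4\pi^2\eta^3)$ is independent of $v$.
The values of $\wp$ at the three half periods add up to zero, so \eqref{H} gives
\[
 24\,\mu(v;\tau)+H(\tau)=\frac{6\,\wp(v)}{\pi^2\eta^3}.
\]
Set $v=\tau/2$, and use $2\eta^3=h\vartheta_4$ and the classical value
$\wp(\frac\tau2)=-\frac{\pi^2}{3}P$.
\end{proof}

\section{Wall-crossing, $u$-plane integrals and the proofs of
Theorems~\ref{main} and \ref{rec}}\label{donaldson}

For $M\in\mathcal R$, the $u$-plane integrals of \cite{MO1,MO2} are the numbers
\begin{equation}\label{uplane}
 \DD_{m,2n}[M]:=\sum_{k=0}^n\frac{(-1)^{k+1}}{2^{n-1}\,3^n}\,
 \frac{(2n)!}{(n-k)!\,k!}
 \left[\frac{\vartheta_4^9\,P^{m+n-k}}{h^{2m+2n+3}}\,\mathcal E^k[M]\right]_{q^0},
\end{equation}
where
\[
 \mathcal E^k[M]:=\sum_{j=0}^k(-1)^j\binom kj
 \frac{\Gamma(\frac12)}{\Gamma(\frac12+j)}\,12^j\,E_2^{k-j}\,D_q^jM.
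\]

The Donaldson invariants of $\CP$ vanish on odd powers of $\ell$ for dimension
reasons, so their generating function is
\[
 \ZZ(p,S):=\sum_{m,n\ge0}\Phi_{m,2n}\,\frac{p^m}{m!}\,\frac{S^{2n}}{(2n)!}.
\]
Let $Y$ be the blowup of $\CP$ at a point, with exceptional curve $E$. We
identify homology and cohomology by Poincar\'e duality. Let
$\widehat{\ZZ}(p,S,w)$ be the value on $e^{px+S\ell+wE}$ of the Donaldson
invariant of $Y$ with $c_1=\ell$. In each degree it is taken in the chamber of
$\ell-\epsilon E$ for small $\epsilon>0$.

We quote two results. The first consists of the lowest terms of the blowup
formula (see \cite{FS,KL}), in the form stated in
\cite[Theorem 2.6, $(0)_b$ and $(2)_b$]{G}.

\begin{theorem}[Blowup formula]\label{blowup}
We have $\widehat{\ZZ}(p,S,0)=\ZZ(p,S)$ and
$\partial_w^2\widehat{\ZZ}(p,S,0)=0$.
\end{theorem}

The second is G\"ottsche's wall-crossing formula
\cite[Theorem 3.3 and the proof of Theorem 3.5]{G}, applied to $Y$. G\"ottsche
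assumed the Kotschick--Morgan conjecture. For toric surfaces such as $Y$, the
formula was proved unconditionally by G\"ottsche, Nakajima and Yoshioka
\cite{GNY}.

\begin{theorem}[Wall-crossing formula]\label{wall}
With $g_{a,b}$ as in \eqref{g}, we have
\[
 \widehat{\ZZ}(p,S,w)=\left[\frac{\vartheta_4^9}{h^3}\,e^{pU+(S^2-w^2)T}
 \sum_{a,b}g_{a,b}\,e^{-i(bS+aw)/h}\right]_{q^0}.
\]
\end{theorem}

\begin{remark}
Here is the comparison with the sources. The invariants of $Y$ vanish in the
chamber adjoining the fiber class $\ell-E$ \cite[Lemma 2.9]{G}. The walls between
that chamber and ours are defined by the classes $b\ell-aE$, and the $(a,b)$ term
above is the corresponding wall-crossing term. It can be read off from
Theorem 2.4 and (2.8.2) of \cite{GZ}, taking $C=\ell$ and $\xi=(b\ell-aE)/2$.
Replacing $\tau$ by $\tau-1$ there does not affect constant terms, and it turns
the functions called $f$, $U$, $G$, $R$ in that paper into $-ih/2$, $U$,
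$h^2T/4$, $-16\vartheta_4^8/h^4$. At $w=0$ one recovers the formula for
$\Phi_{m,2n}$ which is the starting point of \cite{MO1}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{rec}]
Comparing coefficients of $\frac{p^m}{m!}\frac{S^{2n}}{(2n)!}$, we see that the
recurrence holds as soon as $\mathcal P$ annihilates
$\sum c_{m,2n}\frac{p^m}{m!}\frac{S^{2n}}{(2n)!}$.

We begin with the $u$-plane integrals. Since
$\Gamma(\frac12)/\Gamma(\frac12+j)=4^jj!/(2j)!$, we have
\[
 \frac{(-1)^k}{k!}\,\mathcal E^k[M]
 =\sum_{j=0}^k\frac{(-E_2)^{k-j}}{(k-j)!}\,\frac{48^j\,D_q^jM}{(2j)!}.
\]
Insert this in \eqref{uplane} and sum over $k$ by the binomial theorem, using
$P-E_2=6h^2T$. This gives
\[
 \frac{\DD_{m,2n}[M]}{(2n)!}
 =-2\left[\frac{\vartheta_4^9}{h^3}\,U^m\sum_{j=0}^n
 \frac{T^{n-j}}{(n-j)!}\,\frac{(8D_q)^jM}{h^{2j}\,(2j)!}\right]_{q^0}.
\]
The generating function of the $\DD_{m,2n}[M]$ is therefore
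$-2\langle f_M\rangle$, where
\[
 f_M(z):=\sum_{j\ge0}\frac{z^{2j}}{(2j)!}\,(8D_q)^jM.
\]
Clearly $\mathcal Lf_M=0$, so $\mathcal P\langle f_M\rangle=0$ by
Lemma~\ref{heat}.

We turn to the Donaldson invariants. Theorems~\ref{blowup} and \ref{wall} give
$\ZZ=\langle g\rangle$. By \eqref{derivs} we have
$8D_qg_{a,b}=(a^2-b^2+2h^2T)\,g_{a,b}$, and so
\[
 h^{-2}\mathcal L\big(g_{a,b}\,e^{-ibz}\big)
 =-\left(\frac{a^2}{h^2}+2T\right)g_{a,b}\,e^{-ibz}.
\]
The factor $-(a^2/h^2+2T)$ is exactly the second derivative of
$e^{-w^2T-iaw/h}$ at $w=0$. Hence Lemma~\ref{heat}, Theorem~\ref{wall} and
Theorem~\ref{blowup}, in that order, give
\[
 \mathcal P\ZZ=\langle h^{-2}\mathcal Lg\rangle
 =\partial_w^2\widehat{\ZZ}(p,S,0)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The differences $12\,\Phi_{m,2n}-\DD_{m,2n}[H]$ satisfy the recurrence of
Theorem~\ref{rec}. By induction on $n$, it is enough to show that they vanish
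for $n=0$ and all $m$. From $\ZZ=\langle g\rangle$ and \eqref{uplane}, followed
by Lemma~\ref{initial} and \eqref{DU}, we get
\begin{align*}
 12\,\Phi_{m,0}-\DD_{m,0}[H]
 &=\left[\frac{\vartheta_4^9}{h^3}\,U^m\big(12\,g(0)+2H\big)\right]_{q^0}\\
 &=-8\left[\frac{\vartheta_4^8}{h^2}\,U^{m+1}\right]_{q^0}
 =\frac{32}{m+2}\Big[D_q\big(U^{m+2}\big)\Big]_{q^0}=0.
\end{align*}
This proves the theorem.\qed

\subsection{Discussion of the recurrence}
Theorems~\ref{main} and \ref{rec} show that every $\Phi_{m,2n}$ is an integral
linear combination of the numbers
\[
 \Phi_{k,0}=-\frac16\left[\frac{\vartheta_4^9}{h^3}\,U^k\,H(\tau)\right]_{q^0},
\]
which involve no derivatives of $H(\tau)$. The first nonzero ones are
$\Phi_{0,0}=-1$, $\Phi_{2,0}=-\frac{19}{16}$ and $\Phi_{4,0}=-\frac{680}{256}$.
From these three values the recurrence reproduces the other six invariants
tabulated in \cite{MO2}.

\medskip
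\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||l|c|}
\hline
Invariant & Recurrence & Value\\
\hline
$\Phi_{1,2}$ & $7\Phi_{2,0}-8\Phi_{0,0}$ & $-\frac{5}{16}$\\
$\Phi_{0,4}$ & $7\Phi_{1,2}-2\Phi_{0,0}$ & $-\frac{3}{16}$\\
\hline
$\Phi_{3,2}$ & $11\Phi_{4,0}-24\Phi_{2,0}$ & $-\frac{184}{256}$\\
$\Phi_{2,4}$ & $11\Phi_{3,2}-2\Phi_{2,0}-16\Phi_{1,2}$ & $-\frac{136}{256}$\\
$\Phi_{1,6}$ & $11\Phi_{2,4}-12\Phi_{1,2}-8\Phi_{0,4}$ & $-\frac{152}{256}$\\
$\Phi_{0,8}$ & $11\Phi_{1,6}-30\Phi_{0,4}$ & $-\frac{232}{256}$\\
\hline
\end{tabular}
\end{center}

\end{document}
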